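\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Dsg}{\mathrm D^{\mathrm{sg}}}
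\newcommand{\Perf}{\on{Perf}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\End}{\on{End}}
\newcommand{\REnd}{\on{REnd}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\pHS}{\on{pHS}}
\newcommand{\dR}{\on{dR}}
\newcommand{\ch}{\on{ch}}
\newcommand{\im}{\on{im}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\oH}{\overline H}
\newcommand{\tH}{\widetilde H}
\newcommand{\tN}{\widetilde N}
\newcommand{\xra}{\xrightarrow}

\title[Hodge structures on singularity categories]{The Hodge structure on the singularity category of an arbitrary isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the noncommutative Hodge structure on the periodic cyclic homology of the singularity category of any isolated complex singularity. It is the cohomology of a punctured neighborhood of the singular point, modulo two trivial classes, with its Fr\"olicher filtration. At a non-isolated point, a similar result holds for the subcategory generated by the residue field. The filtration comes from the mixed Hodge structure on the link when the singularity is isolated and weighted homogeneous, but not in general. This extends a theorem of Brown--Walker on cones over hypersurfaces of even dimension. It also translates the Hodge conjecture for any smooth projective variety into a property of the singularity category of its cone.
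\end{abstract}
\maketitle

\section{Introduction}

The periodic cyclic homology of a $\C$-linear differential $\Z$-graded category carries a filtration, which comes from negative cyclic homology, and a rational subspace, which comes from Blanc's topological $K$-theory \cite{blanc}. In the program of Katzarkov--Kontsevich--Pantev \cite{KKP}, these data form the ``noncommutative (nc) Hodge structure'' of the category. The corresponding analogue of the Hodge conjecture is called the ``nc Hodge condition''.

Brown--Walker \cite[Theorem 1.2]{BW} determined this structure on $HP_0$ of the singularity category of the cone over a smooth projective hypersurface $X$ of even dimension. They showed that it is the primitive cohomology of $X$, and that the nc Hodge condition is equivalent to the Hodge conjecture for $X$. Their proof uses the single equation, through matrix factorizations, and the grading, through the Euler derivation. We compute the nc Hodge structure without either of these.

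\begin{notation}\label{nota}
Let $Y=\Spec(A)$ be of finite type over $\C$, and let $x$ be a closed point with ideal $\fm$ and with $d\coloneqq\dim A_\fm\ge1$. We call $(Y,x)$ \emph{isolated} if $Y\setminus\{x\}$ is smooth. Let $\Dsg(Y)$ be the dg-quotient $\Db(Y)/\Perf(Y)$.

Let $N$ be the intersection of $Y^\an$ with a small open ball about $x$ in an affine embedding, and set $U\coloneqq N\setminus\{x\}$. Thus $N$ is Stein and contractible, and $U$ retracts onto the link of $x$. Fix a system of parameters at $x$, and let $\kappa\in H^{2d-1}(U)$ be the pullback along it of the generator of $H^{2d-1}(\C^d\setminus\{0\})$. Put
$$
\oH^*(U)\coloneqq H^*(U)/\langle 1,\kappa\rangle .
$$
For an irreducible germ, this just deletes $H^0$ and $H^{2d-1}$. If $(Y,x)$ is isolated, then $U$ is a complex manifold, and its \emph{Fr\"olicher filtration} is
$$
F^pH^k(U)\coloneqq\im\bigl(H^k(U,\Omega_U^{\ge p})\to H^k(U;\C)\bigr).
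$$
\end{notation}

Here is the main result; Theorem~\ref{precise} gives its precise form.

\begin{thm}\label{main}
If $(Y,x)$ is isolated, then for every $i\in\Z$ there is an isomorphism
$$
HP_i(\Dsg(Y))\cong\bigoplus_{j}\oH^{2j-i}(U)(j)
$$
that identifies the rational structures, carries the nc Hodge filtration onto the Fr\"olicher filtration, and is compatible with Chern characters.

For arbitrary $(Y,x)$, the same formula computes the nc Hodge structure of the thick subcategory of $\Dsg(Y)$ generated by $A/\fm$, provided the right side is given the derived Hodge filtration of Section~\ref{ss:dR}.
\end{thm}

The ring $A$ need not be graded, Cohen--Macaulay, reduced, or equidimensional. In view of \cite{BW}, one might have expected the answer to be the Hodge filtration $F_\mix$ of the mixed Hodge structure on the link. This is true in the presence of a grading and false in general.

\begin{thm}\label{mixed}
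Suppose $(Y,x)$ is isolated and of pure dimension $d$.
\begin{enumerate}
\item For all $p$, we have $F^pH^k(U)\subseteq F^p_\mix H^k(U)$ if $k<d$, and the reverse inclusion if $k\ge d$.
\item If $A$ is positively graded, with $A_0=\C$ and $\fm=A_{>0}$, then $F=F_\mix$.
\item For each $d\ge2$, there is a hypersurface singularity with $F\ne F_\mix$. When $d$ is odd, the nc Hodge structure on $HP_0$ of its singularity category is not pure of weight $0$.
\end{enumerate}
\end{thm}

The link with the Hodge conjecture extends to all smooth projective varieties. We say that the \emph{weak nc Hodge condition} holds if every Hodge class is algebraic modulo $F^1_\nc+\overline{F^1_\nc}$. For pure structures of weight $0$, this is the same as the nc Hodge condition.

\begin{thm}\label{cones}
Let $R$ be a standard graded $\C$-algebra such that $X=\on{Proj}(R)$ is smooth of pure dimension $n\ge0$. Write $H^k_\prim(X)$ for primitive cohomology, taken to be reduced cohomology when $k=0$. Then the nc Hodge structure on $HP_0(\Dsg(R))$ is
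\begin{equation}\label{coneformula}
\bigoplus_jH^{2j}_\prim(X)(j)\ \oplus\ \bigoplus_jH^{2j+1}_\prim(X)(j).
\end{equation}
Moreover:
\begin{enumerate}
\item The weak nc Hodge condition for $\Dsg(R)$ is equivalent to the Hodge conjecture for $X$.
\item The nc Hodge condition holds for $\Dsg(R)$ if and only if the Hodge conjecture holds for $X$ and no space $H^{j+1,j}(X)\oplus H^{j,j+1}(X)$ contains a nonzero rational class.
\end{enumerate}
\end{thm}

In particular, the theorem of Brown--Walker holds unchanged for complete intersections of even dimension. The parity matters: by (2), the nc Hodge condition fails for the cone over a smooth plane cubic. Without a grading, even the weak condition can fail (Example~\ref{ex:bloch}).

\medskip
The vector spaces in Theorem~\ref{main} were already well understood. The periodic cyclic homology and topological $K$-theory of $\Db(Y)$ are Borel--Moore theories \cite{preygel,HLP,khan}, and the unfiltered isomorphism follows formally from this; see also \cite{BD,BRTV,PaS}. The new point is the filtration. For hypersurfaces, the $\Z/2$-graded cyclic homology of matrix factorizations, which is a different invariant, was computed by Shklyarov \cite{shklyarov} and Efimov \cite{efimov}. More recently, Favero--Kelly \cite{FK} gave explicit Chern character formulas in the setting of \cite{BW}, and Konovalov \cite{konovalov} modified cyclic homology so that, on perfect complexes, it computes Du Bois cohomology. We work with the unmodified theory. We know of no earlier identification of its Hodge filtration, for singularities of positive dimension, that goes beyond \cite{BW}.

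The paper is organized as follows. Section~\ref{sec:back} recalls the definitions and constructs the isomorphism. Section~\ref{sec:dual} shows that the mixed complex of the singularity category of a projective scheme is self-dual. Theorem~\ref{main} is proved in Section~\ref{sec:proof}. In the isolated case the argument is a dimension count: the nc Hodge filtration lies in the Fr\"olicher filtration, the latter is isotropic for Poincar\'e duality on the link, and self-duality makes the former as large as an isotropic filtration can be. The non-isolated case needs a separate argument. Section~\ref{sec:classical} makes the comparison with classical Hodge theory, and Section~\ref{sec:ex} contains the counterexamples.

\section{Background}\label{sec:back}

\subsection{Noncommutative Hodge structures}

For a dg-category $\cC$, let $HH(\cC)$ be its mixed complex over $\C$. The functor $HH$ is Morita invariant, localizing, and symmetric monoidal, and it commutes with filtered colimits \cite{keller,loday}. The cyclic, negative cyclic, and periodic cyclic homology groups are modules over $\C[u]$, where $u$ has degree $-2$. We have $HP_*=HN_*[u^{-1}]$ and exact sequences
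\begin{equation}\label{SBI}
HN_i\to HP_i\to HC_{i-2}\to HN_{i-1},\qquad HH_{i-1}\xra{B}HN_i\xra{u}HN_{i-2}.
\end{equation}
An invariant of a scheme $Z$ means that of $\Perf(Z)$. We use nonconnective $K$-theory, so $K_0(\cC)$ is the Grothendieck group of the idempotent completion of $\cC$.

Following \cite{BW}, a \emph{pre-Hodge structure} is a finite dimensional $\Q$-vector space $V$ with a finite, separated, exhaustive, decreasing filtration on $V_\C$. Its twist $V(j)$ has $F^pV(j)=F^{p+j}V$. Powers of $2\pi\sqrt{-1}$ are absorbed in the twists. The \emph{nc Hodge filtration} is
$$
F^p_\nc HP_i(\cC)\coloneqq u^p\cdot\im\bigl(HN_{i+2p}(\cC)\to HP_{i+2p}(\cC)\bigr).
$$
It is determined by the spaces $F^0_\nc HP_i(\cC)$ for $i\in\Z$. When this filtration and the image of $\ch^\tp\colon K_i^\tp(\cC)_\Q\to HP_i(\cC)$ make $HP_i(\cC)$ a pre-Hodge structure, we denote that structure by $\pHS_i(\cC)$.

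\begin{defn}
A \emph{Hodge class} is a rational element of $F^0_\nc HP_0(\cC)$. An \emph{algebraic class} is an element of the image of $\ch\colon K_0(\cC)_\Q\to HP_0(\cC)$; such a class is always a Hodge class. The \emph{nc Hodge condition} says that all Hodge classes are algebraic. The \emph{weak nc Hodge condition} says that each is congruent to an algebraic class modulo $F^1_\nc+\overline{F^1_\nc}$.
\end{defn}

\subsection{The derived Hodge filtration}\label{ss:dR}

Let $Z$ be a separated $\C$-scheme of finite type. Write $\dR(Z)$ for the derived global sections of its Hodge-completed derived de Rham complex. This is a complete filtered complex with graded pieces $R\Gamma(Z,\bigwedge^pL_Z)[-p]$. We use the following standard facts. They are natural in $Z$, and so they also hold with supports.

\begin{enumerate}
\item[(a)] There are decompositions \cite{FT,loday,weibel}
$$
HN(Z)\simeq\prod_jF^j\dR(Z)[2j],\qquad HP(Z)\simeq\prod_j\dR(Z)[2j],
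$$
$$
HC(Z)\simeq\bigoplus_j(\dR(Z)/F^{j+1})[2j],\qquad HH(Z)\simeq\bigoplus_j\on{gr}^j\dR(Z)[2j].
$$
\item[(b)] There is an equivalence $\dR(Z)\simeq R\Gamma(Z^\an,\C)$. Under it, the filtered map from $\dR(Z)$ to the cohomology of the complex $\Omega^\bullet_{Z^\an}$ of K\"ahler forms is induced by the inclusion of the constants \cite{hartshorne,FT,bhatt}.
\item[(c)] The groups $K^\tp_*(Z)$ are the topological $K$-groups of $Z^\an$, and $\ch^\tp$ is the usual Chern character \cite[Theorem 1.1]{blanc}.
\end{enumerate}

Since $N$ is contractible, $\tH^k(U)=H^{k+1}_x(Y^\an)$. The \emph{derived Hodge filtration} (cf.\ \cite[\S5]{bhatt}) is
$$
F^p_\der\tH^k(U)\coloneqq\im\bigl(H^{k+1}_x(Y,F^p\dR)\to H_x^{k+1}(Y^\an;\C)\bigr).
$$
It is the whole space for $p\le0$. It is zero for $p>k+1$, because pullback to a smooth proper hypercover preserves cohomology with supports, while $F^p\dR$ of a smooth scheme lies in degrees $\ge p$.

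A subscript $x$ on a category indicates the objects supported at, or over, $x$. By (a)--(c),
\begin{equation}\label{perfx}
\pHS_{i-1}(\Perf_x(Y))\cong\bigoplus_j\bigl(\tH^{2j-i}(U),F_\der\bigr)(j).
\end{equation}

\subsection{The precise statement}

Set $\Dsg_x(Y)\coloneqq\Db_x(Y)/\Perf_x(Y)$. By \cite[Lemma 2.6 and Proposition 2.7]{orlov}, the functor $\Dsg_x(Y)\to\Dsg(Y)$ is fully faithful, and it is a Morita equivalence when $(Y,x)$ is isolated. Its image is, up to summands, the thick subcategory generated by $A/\fm$.

Let $\iota\colon\Perf_x(Y)\to\Db_x(Y)$ be the inclusion, and let $\chi\colon\Db_x(Y)\to\Perf(\C)$ be the global sections functor. By d\'evissage, $\chi$ induces isomorphisms on $HP_*$ and $K^\tp_*$; see \cite[Theorem A.2]{khan} and \cite[Example 2.3]{HLP}.

Let $\cK\in\Perf_x(Y)$ be the Koszul complex at $x$ of the chosen parameters. Its Euler characteristic is their multiplicity, which is positive. Near $x$ it is pulled back from the origin of $\mathbb A^d$, so $\ch(\cK)=\pm\kappa$ under \eqref{perfx}. In particular, $0\ne\kappa\in F^d_\der$. Localization now gives an exact sequence
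\begin{equation}\label{ses}
0\to HP_i(\Dsg_x(Y))\xra{\partial}HP_{i-1}(\Perf_x(Y))\xra{\chi\iota}HP_{i-1}(\C)\to0,
\end{equation}
and likewise for $K^\tp_*(-)_\Q$. A rational multiple of $[\cK]$ splits $\chi\iota$ on $HP_*$, on $HN_*$, and on $K^\tp_*(-)_\Q$. Hence $\ker(\chi\iota)$ maps isomorphically, as a pre-Hodge structure, to the quotient of the middle term by $\kappa$. We obtain an isomorphism of vector spaces
$$
\alpha\colon HP_i(\Dsg_x(Y))\xra{\cong}\bigoplus_j\oH^{2j-i}(U)(j)
$$
that identifies the rational structures and satisfies
\begin{equation}\label{easy}
\alpha(F_\nc)\subseteq F_\der .
\end{equation}

Suppose $(Y,x)$ is isolated. Then $\Perf(Y)/\Perf_x(Y)$ and $\Db(Y)/\Db_x(Y)$ are both Morita equivalent to $\Perf(Y\setminus\{x\})$. Comparing the two localization triangles shows that the composite of $HP_i(\Db(Y))\to HP_i(\Dsg(Y))$ with $\alpha$ is, up to sign, restriction to $U$. We normalize the sign of $\alpha$ so that
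\begin{equation}\label{chern}
\alpha(\ch(\cF))=\ch(\cF|_U)\qquad\text{for }\cF\in\Db(Y).
\end{equation}

\begin{thm}\label{precise}
Let $(Y,x)$ be as in Notation~\ref{nota}.
\begin{enumerate}
\item For all $i$, the pre-Hodge structure $\pHS_i(\Dsg_x(Y))$ is defined, and $\alpha$ identifies it with $\bigoplus_j(\oH^{2j-i}(U),F_\der)(j)$.
\item If $(Y,x)$ is isolated, then $\alpha(F_\nc)=F_\der=F$ on $\oH^*(U)$. If it also has pure dimension $d$, then $F^pH^k(U)$ and $F^{d+1-p}H^{2d-1-k}(U)$ are exact annihilators of each other under Poincar\'e duality on the link.
\item If $(Y,x)$ is isolated, then $\alpha$ identifies the algebraic classes with the $\Q$-span of the classes $\ch(\cF|_U)$, where $\cF$ ranges over coherent sheaves on \'etale neighborhoods of $x$. Germs of coherent analytic sheaves at $x$ give the same span.
\end{enumerate}
\end{thm}

In (3) we shrink $U$ as needed, which does not change its cohomology.

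\section{A duality theorem}\label{sec:dual}

We write $M^*$ for the $\C$-linear dual. If $M$ is a mixed complex, then $HN_i(M^*)=HC_{-i}(M)^*$, compatibly with $u$.

The next lemma is a form of Koszul duality for cyclic homology. Related statements appear in \cite{JM,preygel}, and the consequence for the Hochschild homology of singularity categories of finite dimensional algebras is in \cite{WAK}. We give a proof because we need to know which pairing is perfect.

\begin{lem}\label{koszul}
Let $\Lambda$ and $C$ be dg-algebras with $C$ smooth, and let $W$ be a dg-module over $\Lambda\otimes C$ with finite dimensional total cohomology. Suppose that the action maps $\Lambda\to\REnd_C(W)$ and $C\to\REnd_\Lambda(W)$ are quasi-isomorphisms. Then the pairing
$$
HH(\Lambda)\otimes HH(C)\simeq HH(\Lambda\otimes C)\to HH(\End_\C W)\simeq\C
$$
induces a quasi-isomorphism of mixed complexes $HH(C)\to HH(\Lambda)^*$.
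\end{lem}

\begin{proof}
It suffices to consider the underlying complexes. For any dg-algebra $\Gamma$ acting on $W$, Hochschild homology with coefficients in $\End_\C W$ is $W^*\otimes^L_\Gamma W$. Therefore
\begin{equation}\label{enddual}
HH(\Gamma,\End_\C W)^*\simeq\REnd_\Gamma(W).
\end{equation}
Under this identification the trace, which is the evaluation map on $W^*\otimes_\Gamma^LW$, corresponds to the identity.

For a $C$-bimodule $Q$, let $Q^\dagger$ be the $\Lambda$-bimodule $\RHom_{C^e}(Q,\End_\C W)$. The evaluation map $Q^\dagger\otimes Q\to\End_\C W$ and the trace give a pairing
$$
HH(\Lambda,Q^\dagger)\otimes HH(C,Q)\to HH(\Lambda\otimes C,\End_\C W)\to\C .
$$
Its adjoint $\theta_Q\colon HH(C,Q)\to HH(\Lambda,Q^\dagger)^*$ is a natural transformation of exact functors of $Q$.

Take $Q=C^e$. Then the source is $C$ and $Q^\dagger=\End_\C W$, and $\theta_Q$ sends $c$ to the functional $\lambda\otimes w\mapsto\pm\lambda(cw)$. By \eqref{enddual}, $\theta_Q$ is the action map $C\to\REnd_\Lambda(W)$, so it is a quasi-isomorphism. The same then holds for every perfect bimodule, and in particular for $Q=C$, since $C$ is smooth. Finally, $C^\dagger=\REnd_C(W)\simeq\Lambda$, and evaluation becomes the action map $\Lambda\otimes C\to\End_\C W$. Thus $\theta_C$ is the map in the statement.
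\end{proof}

\begin{thm}\label{duality}
Let $Z$ be a projective $\C$-scheme, possibly nonreduced. The functor $\Perf(Z)\otimes\Db(Z)\to\Perf(\C)$ given by $(P,\cF)\mapsto R\Gamma(Z,P\otimes\cF)$ induces a quasi-isomorphism of mixed complexes
$$
HH(\Db(Z))\simeq HH(Z)^*.
$$
Under it, pushforward is dual to pullback.
\end{thm}

\begin{proof}
Choose classical generators $P$ of $\Perf(Z)$ and $G$ of $\Db(Z)$. Put $\Lambda=\REnd(P)$, $C=\REnd(G)$, and $W=R\Gamma(P\otimes G)=\RHom(P^\vee,G)$. The algebra $C$ is smooth, since $\Db$ of any separated $\C$-scheme of finite type is smooth \cite[Theorem 6.3]{lunts}.

The object $P^\vee$ is a compact generator of the quasi-coherent derived category. Hence $\RHom(P^\vee,-)$ is fully faithful, which gives $C\simeq\REnd_\Lambda(W)$. The functor $\RHom(-,G)$ is fully faithful on the thick subcategory generated by $G$. That subcategory contains $P^\vee$, which gives $\Lambda\simeq\REnd_C(W)$. Now apply Lemma~\ref{koszul}. The last assertion is the projection formula.
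\end{proof}

\begin{cor}\label{count}
Let $Z$ be a projective $\C$-scheme, and let $S=HH(\Dsg(Z))$. Then $S\simeq S^*[1]$ as mixed complexes, and for all $i$,
$$
\dim F^0_\nc HP_i(S)+\dim F^0_\nc HP_{3-i}(S)=\dim HP_{3-i}(S)<\infty .
$$
\end{cor}

\begin{proof}
Put $M=HH(Z)$. Its homology is bounded below and finite dimensional in each degree, so $M\simeq M^{**}$. By Theorem~\ref{duality}, $S$ is the cone of the map $\beta\colon M\to M^*$ adjoint to the pairing induced by $(P,P')\mapsto R\Gamma(P\otimes P')$. This pairing is symmetric, so $\beta^*$ is identified with $\beta$. Hence $S^*\simeq\on{fib}(\beta)=S[-1]$.

The groups $HC_i(M)$ are finite dimensional, and so are the groups $HP_i(M)$, by (a) and (b). Therefore $HN_i(M^*)=HC_{-i}(M)^*$ is finite dimensional. So is $HP_i(M^*)=\varinjlim_rHC_{2r-i}(M)^*$, whose dual is $HP_{-i}(M)$. By \eqref{SBI}, the groups $HN_i$, $HP_i$, and $HC_i$ are then finite dimensional for $M$ and $M^*$, and hence for $S$.

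Now $\dim F^0_\nc HP_i(S)$ is the rank of $u^r\colon HN_i(S)\to HN_{i-2r}(S)$ for $r\gg0$. Since $HN_i(S)=HC_{1-i}(S)^*$, this equals the rank of $u^r\colon HC_{1-i+2r}(S)\to HC_{1-i}(S)$. The periodic complex is the homotopy limit of the cyclic complexes along $u$, and the Mittag-Leffler condition holds by finite dimensionality. So this stable rank is the rank of $HP_{3-i}(S)\to HC_{1-i}(S)$. The kernel of the last map is $F^0_\nc HP_{3-i}(S)$, by \eqref{SBI}.
\end{proof}

\section{Proof of Theorem \ref{precise}}\label{sec:proof}

\subsection{The filtration at an isolated point}

Assume that $(Y,x)$ is isolated. Let $\tN\to N$ be a resolution of $N_{\mathrm{red}}$ that is an isomorphism over $U$ and whose reduced fiber $E$ over $x$ is a simple normal crossing divisor.

\begin{lem}\label{upper}
We have $F_\der\subseteq F$ on $\tH^*(U)$.
\end{lem}

\begin{proof}
Let $c\in H^k(U;\C)$ represent a class in $F^p_\der$. By (b), the image of $c$ in $H^{k+1}_x(N,\Omega_N^{<p})$ vanishes. Hence the image of $c$ in $H^k(U,\Omega_U^{<p})$ is the restriction of a class in $H^k(N,\Omega_N^{<p})$. As $N$ is Stein, the latter group is computed by global sections. It is zero if $k\ge p$, and then $c\in F^p$.

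Suppose $k<p$. We show that $c=0$ in $\tH^k(U)$. The class on $N$ is represented by a $k$-form $\omega$. The exact sequence
$$
0\to H^k(U;\C)\to H^k(U,\Omega_U^{<p})\to H^{k+1}(U,\Omega_U^{\ge p})
$$
shows that $\omega|_U$ is closed and represents $c$. If $k=0$, then $\omega$ is locally constant on $U$ and continuous at $x$, so $c$ is constant. If $k>0$, the pullback of $\omega$ to $\tN$ restricts to zero on each component of $E$. It is therefore a closed section of $\Omega^k_{\tN}(\log E)(-E)$. The complex $\Omega^\bullet_{\tN}(\log E)(-E)$ resolves the extension by zero of $\C_U$. Thus $c$ comes from $H^k(\tN,E)=H^k(N,x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}(2)]
Put
$$
\bH_i=\bigoplus_jH^{2j-i}(U;\C),\qquad \Phi_i=\bigoplus_jF^jH^{2j-i}(U)\subseteq\bH_i .
$$
Let $\overline\Phi_i$ be the image of $\Phi_i$ in $\bigoplus_j\oH^{2j-i}(U)$. By \eqref{easy} and Lemma~\ref{upper}, $\alpha$ maps $F^0_\nc HP_i$ into $\overline\Phi_i$.

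The link is a disjoint union of closed oriented manifolds of odd dimension. Integration over it gives a perfect pairing $\bH_i\times\bH_{3-i}\to\C$. So all the $\bH_i$ have the same dimension $b$, and $\dim HP_i(\Dsg(Y))=b-1$.

Consider a component of $U$ of complex dimension $e$. On it, the summands $H^{2j-i}$ and $H^{2j'-3+i}$ pair nontrivially only if $j+j'=e+1$. The Fr\"olicher filtration is multiplicative, and $F^{e+1}=0$ on this component. Hence $\Phi_i$ and $\Phi_{3-i}$ are orthogonal.

By symmetry, we may assume that $i$ is even. If $i\le0$, then $1\in\Phi_i$. If $i\ge2$, then $\kappa\in\Phi_{3-i}$, because $\kappa\in F^d$. In either case at least one dimension is lost on passing to $\oH^*$.

By resolution of singularities, $Y$ is open in a projective scheme $Z$ that is smooth away from $x$. The categories $\Dsg(Z)$ and $\Dsg(Y)$ are Morita equivalent \cite{orlov}, so Corollary~\ref{count} applies. We obtain
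\begin{align*}
b-1&=\dim F^0_\nc HP_i+\dim F^0_\nc HP_{3-i}\\
&\le\dim\overline\Phi_i+\dim\overline\Phi_{3-i}
\le\dim\Phi_i+\dim\Phi_{3-i}-1\le b-1 .
\end{align*}
Equality holds throughout. The first inequality gives $\alpha(F_\nc)=F$, and $F_\der$ lies between the two. The last gives $\Phi_i^\perp=\Phi_{3-i}$, which is the duality statement.
\end{proof}

\subsection{Algebraic classes}

\begin{proof}[Proof of Theorem~\ref{precise}(3)]
Let $Y'$ be an affine \'etale neighborhood in which $x$ has a single preimage. Replacing $Y$ by $Y'$ changes neither $\Dsg_x$ nor $\alpha$. By \eqref{chern}, the class $\ch(\cF|_U)$ is therefore algebraic for every coherent sheaf $\cF$ on $Y'$.

Conversely, $K_{-1}$ of a henselian local ring is zero \cite[Theorem 3.7]{drinfeld}. So the boundary in $K_{-1}(Y)$ of a given class in $K_0(\Dsg(Y))$ dies on some $Y'$. The class then comes from $K_0(\Db(Y'))$.

Finally, let $\cF$ be a germ of a coherent analytic sheaf. Replacing it by a high syzygy changes $\ch(\cF|_U)\in\oH^*(U)$ at most by a sign, so we may assume that it is locally free off $x$. By Elkik's theorem \cite[Th\'eor\`eme 3]{elkik}, a finite module over the complete local ring that is locally free on the punctured spectrum comes from the henselization. Thus some coherent sheaf $\cF'$ on some $Y'$ has the same completion as $\cF$. Finite modules over a noetherian local ring with isomorphic completions are isomorphic, so $\cF$ is the analytic germ of $\cF'$.
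\end{proof}

\subsection{The filtration at an arbitrary point}

We now drop the hypothesis that $(Y,x)$ is isolated. We must show that the map $\partial$ in \eqref{ses} is strict, and we will deduce this from the following statement.

\begin{prop}\label{strict}
Let $m\in\Z$, and let $a\in HN_{-m}(\Perf_x(Y))$ satisfy $\chi\iota(a)=0$. Then $\iota(a)=\iota(Bc)$ for some $c\in HH_{-m-1}(\Perf_x(Y))$.
\end{prop}

By noetherian induction, $K_0(\Db(Y))$ is generated by the direct images of the structure sheaves of resolutions of closed subvarieties. We may therefore choose a projective surjection $\pi\colon T\to Y$, with $T$ smooth but possibly disconnected, and a class $\xi\in K_0(T)$ with $\pi_*\xi=[\OO_Y]$. Additivity and the projection formula give
\begin{equation}\label{factor}
\iota(a)=\pi_*(\xi\cdot\pi^*a)\qquad\text{for }a\in HN_*(\Perf_x(Y)).
\end{equation}
Call $g\in A$ \emph{generic} if it lies in no minimal prime.

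\begin{lem}\label{generic}\leavevmode
\begin{enumerate}
\item For each $i$, there is a generic $g$ with $g\cdot\pi_*HH_i(\Db_x(T))\subseteq\iota\,HH_i(\Perf_x(Y))$.
\item A generic element is a nonzerodivisor on the image of $\pi^*\colon\Omega^q_A\to H^0(T,\Omega_T^q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Hochschild complex of an $A$-linear category is a complex of $A$-modules, and its formation commutes with localization in $A$ (cf.\ \cite[1.1.17]{loday}). Consider the $A$-linear map
$$
\phi\colon HH(T)\xra{\pi_*}HH(\Db(Y))\to HH(\Dsg(Y)).
$$
The localization triangles for a set of generators of $\fm$ identify $R\Gamma_\fm\phi$ with the map $HH(\Db_x(T))\to HH(\Dsg_x(Y))$. So it suffices to find a generic $g$ that kills $H_i(R\Gamma_\fm\phi)$.

The source and target of $\phi$ have finitely generated homology modules. For $HH(T)$ and $HH(Y)$ this follows from (a). For $HH(\Db(Y))$, write $\Db(Y)\simeq\Perf(C)$, where $C$ is the endomorphism dg-algebra of a generator. The cohomology modules of $C$ are finitely generated over $A$. Since $C$ is smooth over $\C$ \cite{lunts}, the complex $C\otimes^L_{C^e}C$ lies in the thick subcategory of complexes of $A$-modules generated by $C$.

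Next, $\phi$ is zero on homology at each minimal prime $\fp$. To see this, let $K$ be the residue field of $A_\fp$, and let $\ell$ be the length of $A_\fp$. Since $T$ is reduced, $(\pi_*)_\fp$ factors through $HH_*(K)\to HH_*(\Db(A_\fp))$. By additivity, the inclusion $\Perf(A_\fp)\subseteq\Db(A_\fp)$ induces $\ell$ times the composite
$$
HH_*(A_\fp)\to HH_*(K)\to HH_*(\Db(A_\fp)).
$$
The first arrow is onto, because $HH_*(K)=\Omega^*_K$. Thus the image of $(\pi_*)_\fp$ comes from $HH_*(A_\fp)$, and it dies in the singularity category.

Let $\omega_A$ be the dualizing complex. By local duality, $H_i(R\Gamma_\fm\phi)$ is Matlis dual to the completion of the map $\psi=H_{-i}\RHom_A(\phi,\omega_A)$ of finitely generated modules. At a minimal prime, $\omega_A$ is a shifted injective module, so $\psi$ vanishes there. Hence some generic $g$ kills $\psi$, and therefore kills $H_i(R\Gamma_\fm\phi)$.

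(2) Suppose $g\pi^*\omega=0$. By generic smoothness, $\omega$ vanishes at the generic points of $Y_{\mathrm{red}}$. So it pulls back to zero on a resolution $Y'$ of $Y_{\mathrm{red}}$. Each component of $T$ is dominated by a smooth variety whose map to $Y$ factors through $Y'$. Hence $\pi^*\omega=0$.
\end{proof}

We also need a local form of Theorem~\ref{duality}. Let $Z$ be projective over $Y$. Then $Z_r\coloneqq Z\times_Y\Spec(A/\fm^r)$ is projective over $\C$. Set
$$
\widehat{HH}_m(Z)=\varprojlim_rHH_m(Z_r),\qquad\widehat{HC}_m(Z)=\varprojlim_rHC_m(Z_r),\qquad D(Z)=R\varprojlim_r\dR(Z_r).
$$
By the Artin--Rees lemma, $\Db_x(Z)$ is the bounded derived category of coherent sheaves supported over $x$. It is thus the filtered colimit of the categories $\Db(Z_r)$. By Theorem~\ref{duality}, the homology of the complexes $HH(\Db(Z_r))$ is uniformly bounded above, so $HN_*$ commutes with this colimit. Dualizing gives
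\begin{equation}\label{localdual}
HH_{-m}(\Db_x(Z))^*=\widehat{HH}_m(Z),\qquad HN_{-m}(\Db_x(Z))^*=\widehat{HC}_m(Z).
\end{equation}
Pushforward is dual to pullback, and the map $B$ of \eqref{SBI} is dual to $\pm B\colon\widehat{HC}_m\to\widehat{HH}_{m+1}$. The first identification is $A$-linear, since the pairing factors through the action of $HH(Z_r)$ on $HH(\Db(Z_r))$.

The formal functions theorem for Andr\'e--Quillen and Hochschild homology \cite{morrow} states that
\begin{equation}\label{formal}
H^q(\on{gr}^pD(Z))=H^{q-p}(Z,\textstyle\bigwedge^pL_Z)\otimes_A\widehat A ,
\end{equation}
where $\widehat A$ is the $\fm$-adic completion. There are no $\varprojlim^1$ terms, as the groups involved are finite dimensional at each level $r$.

\begin{proof}[Proof of Proposition~\ref{strict}]
Let $\eta\in\widehat{HC}_m(Y)$ annihilate $\iota B\,HH_{-m-1}(\Perf_x(Y))$. By \eqref{localdual}, it suffices to prove that $\langle\eta,\iota a\rangle=0$.

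Since $Y$ is affine, $D(Y)/F^{p+1}$ has cohomology only in degrees $\le p$. By (a), we may write
$$
\eta=(\eta_p)_{p\le m},\qquad\eta_p\in H^{2p-m}(D(Y)/F^{p+1}).
$$
Let $\omega\in H^{m+1}(\on{gr}^{m+1}D(Y))=\Omega_A^{m+1}\otimes_A\widehat A$ be the boundary of $\eta_m$. It is one of the components of $B\eta$.

By hypothesis, $B\eta$ annihilates $\iota\,HH_{-m-1}(\Perf_x(Y))$. Lemma~\ref{generic}(1) and \eqref{localdual} then give $g\cdot\pi^*B\eta=0$ in $\widehat{HH}_{m+1}(T)$ for some generic $g$. In particular, $g\cdot\pi^*\omega=0$. By Lemma~\ref{generic}(2) and the flatness of $\widehat A$, we conclude that $\pi^*\omega=0$.

Extend $\pi$ to a projective hypercover $T^{(\bullet)}\to Y$ with smooth terms and $T^{(0)}=T$. Let $D'$ be the totalization of the filtered complexes $D(T^{(\bullet)})$. By (b), $D'$ computes the cohomology of the fiber of the hypercover over $x$. Cohomological descent \cite{deligne} gives $D'\simeq\C$. By \eqref{formal} and completeness, $F^qD'$ has cohomology only in degrees $\ge q$, and the map
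$$
H^q(F^qD')\to H^0(T,\Omega^q_T)\otimes_A\widehat A
$$
is injective.

Let $\eta'_p$ be the image of $\eta_p$ in $H^{2p-m}(D'/F^{p+1})$. Its boundary lies in $H^{2p-m+1}(F^{p+1}D')$. For $p<m$, this group is zero. For $p=m$, the boundary is detected by $\pi^*\omega$, so it vanishes as well. Thus every $\eta'_p$ lifts to $H^{2p-m}(D')$, which consists only of the constants in degree $0$. It follows that $\pi^*\eta=\pi^*\lambda$ in $\widehat{HC}_m(T)$ for some $\lambda\in HC_m(\C)$. Using \eqref{factor} twice, we get
$$
\langle\eta,\iota a\rangle=\langle\pi^*\eta,\xi\cdot\pi^*a\rangle=\langle\pi^*\lambda,\xi\cdot\pi^*a\rangle=\langle\lambda,\chi\iota a\rangle=0 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}(1)]
Take a class in $\ker(\chi\iota)\cap F^0_\nc HP_{-m}(\Perf_x(Y))$, and lift it to $a\in HN_{-m}(\Perf_x(Y))$. Since $HN_*(\C)$ injects into $HP_*(\C)$, we have $\chi\iota(a)=0$. Choose $c$ as in Proposition~\ref{strict}. As $uB=0$, the element $a-Bc$ lifts the same class. It is killed by $\iota$, so it comes from $HN_{1-m}(\Dsg_x(Y))$. Hence $\partial$ is strict, and \eqref{easy} is an equality.
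\end{proof}

\section{Comparison with classical Hodge theory}\label{sec:classical}

\subsection{The mixed Hodge structure on the link}

Let $(Y,x)$ be isolated of pure dimension $d$. We recall three facts; see \cite{steenbrink83,steenbrink85} and \cite[Chapter 6]{PS}.
\begin{itemize}
\item The complexes $\Omega^\bullet_{\tN}(\log E)$ and $\Omega^\bullet_{\tN}(\log E)\otimes\OO_E$ both compute $H^*(U;\C)$, and $F_\mix$ is induced by the brutal filtration of the second.
\item Poincar\'e duality on the link is a perfect pairing of mixed Hodge structures with values in $\Q(-d)$. Thus $(F^p_\mix H^k)^\perp=F_\mix^{d+1-p}H^{2d-1-k}$.
\item We have $H^q(\tN,\Omega^p_{\tN}(\log E)(-E))=0$ for $p+q>d$ (Steenbrink's vanishing theorem).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{mixed}]
(1) The obstruction to lifting a class from $H^k(E,\Omega_{\tN}^{\ge p}(\log E)\otimes\OO_E)$ to $H^k(\tN,\Omega_{\tN}^{\ge p}(\log E))$ lies in $H^{k+1}(\tN,\Omega_{\tN}^{\ge p}(\log E)(-E))$. This group vanishes for $k\ge d$. Restricting a lift to $U$ shows that $F_\mix\subseteq F$ in these degrees. Taking annihilators and using Theorem~\ref{precise}(2) gives the inclusion for $k<d$.

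(2) Put $V=Y\setminus\{x\}$. The grading makes $U\to V$ a homotopy equivalence, so $H^*(V)\to H^*(U)$ is an isomorphism of mixed Hodge structures. Deligne's $F^pH^k(V)$ is defined using logarithmic forms of degree $\ge p$ on a compactification, and these restrict to holomorphic forms on $U$. Hence $F_\mix\subseteq F$ in all degrees. Taking annihilators gives equality.

Part (3) is Example~\ref{ex:hyp}.
\end{proof}

\subsection{The Hodge conjecture}

\begin{proof}[Proof of Theorem~\ref{cones}]
Let $Y=\Spec(R)$, let $x$ be the vertex, and let $h$ be the hyperplane class of $X$. The Gysin sequence of the $\C^*$-bundle $V=Y\setminus\{x\}\to X$ and the Hard Lefschetz Theorem give
$$
H^k(V)=H^k(X)/hH^{k-2}(X)\cong H^k_\prim(X),\qquad H^{2n+1-k}(V)\cong H^k_\prim(X)(k-n-1)
$$
for $0<k\le n$. Also $\oH^0(U)=H^0_\prim(X)$. For $k=2j+1$, the second formula reads $H^{2(n-j)}(V)(n-j)\cong H^{2j+1}_\prim(X)(j)$. So \eqref{coneformula} follows from Theorems~\ref{precise}(2) and~\ref{mixed}(2). Call its two summands $H'$ and $H''$. They are pure of weights $0$ and $1$, respectively.

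We next find the algebraic classes, adapting the homotopy argument of \cite[\S5.1]{BW}. By the construction of $\alpha$, each comes from $K_{-1}(\Perf_x(Y))$. Since $HP$ of schemes is $\mathbb A^1$-invariant, the Chern character factors through homotopy $K$-theory. As $R$ is positively graded, $KH_{-1}(R)=KH_{-1}(\C)=0$ \cite{weibelKH}. Hence the map
$$
K_0(V)=KH_0(V)\to KH_{-1}(\Perf_x(Y))
$$
is onto, and every algebraic class lies in $\ch(K_0(V)_\Q)$. The converse holds by \eqref{chern}, since coherent sheaves on $V$ extend to $Y$. Moreover, $K_0(X)\to K_0(V)$ is onto. Thus the algebraic classes are exactly the images in $H'$ of the classes of algebraic cycles on $X$.

We claim that all Hodge classes in $H'$ are algebraic if and only if the Hodge conjecture holds for $X$. The ``if'' direction is clear. Conversely, let $c\in H^{2p}(X;\Q)$ be a Hodge class with $p\ge1$. By assumption, $c=z+hc'$ with $z$ the class of a cycle. By the Lefschetz decomposition, we may take $c'$ to be a Hodge class. The claim follows by induction on $p$.

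The space $F^1+\overline{F^1}$ is the sum of $H''$ and the components of $H'$ of type other than $(0,0)$. Together with the claim, this proves (1). The nc Hodge condition requires in addition that $H''$ contain no nonzero Hodge class, that is, that $H^{2j+1}_\prim(X;\Q)\cap F^j=0$ for all $j$. By conjugation and the Lefschetz decomposition, this is the condition in (2).
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Surfaces and threefolds}

\begin{ex}
Let $(Y,x)$ be isolated of pure dimension $d\in\{2,3\}$. Then the nc Hodge condition holds for $\Dsg(Y)$ if and only if $H^1(U;\Q)=0$.

Indeed, $F^2H^1(U)=0$, so $F^{d-1}H^{2d-2}(U)=H^{2d-2}(U)$ by duality. All rational classes in this group are thus Hodge classes. By Theorem~\ref{precise}(3), algebraic classes extend to $\tN$. But $H^k(\tN)\to H^k(U)$ is zero for $k\ge d$ \cite{steenbrink83}. So the nc Hodge condition forces $H^{2d-2}(U)$, which is dual to $H^1(U)$, to vanish.

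For the converse, $\oH^0(U)$ is spanned by the Chern characters of the structure sheaves of the branches. It remains to treat a Hodge class $c\in H^2(U)$ when $d=3$. Such a class dies in $H^2(U,\OO_U)$, so a multiple of it is $c_1(\cL)$ for a holomorphic line bundle $\cL$ on $U$. A coherent analytic sheaf of depth at least $3$ extends coherently across a point \cite{siu}, so all powers of $\cL$ extend to $N$. Since $c_1(\cL)=\log\ch(\cL)$ is a rational combination of the classes $\ch(\cL^r)$, the class $c$ is algebraic.
\end{ex}

\subsection{Singularities without a grading}

\begin{ex}[Failure of purity]\label{ex:hyp}
Let $d\ge2$, and let $(Y,x)$ be the singularity at the origin of $f=f_0+g$, where
$$
f_0=z_0^{d+2}+\cdots+z_d^{d+2},\qquad g=z_0^2z_1^2z_2\cdots z_d .
$$
Note that $g$ has degree $d+3$ and does not lie in the Jacobian ideal $J$ of $f_0$. One blowup resolves the singularity. The exceptional divisor is the Fermat hypersurface $X\subseteq\PP^d$, with normal bundle $\OO(-1)$. Hence $\oH^*(U)$ is concentrated in degrees $d-1$ and $d$, where its mixed Hodge structures are $H^{d-1}_\prim(X)$ and $H^{d-1}_\prim(X)(-1)$. In particular,
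$$
\dim F_\mix^{d-1}H^{d-1}(U)=\dim F^d_\mix H^d(U)=h^{d-1,0}(X)=d+1 .
$$

We claim that $\dim F^dH^d(U)\ge d+2$. Write $dz=dz_0\cdots dz_d$. For a constant $c$ and a linear form $\ell$, the residue of $(c+\ell)\,dz/f$ is a holomorphic $d$-form on $U$. It suffices to show that its class vanishes only if $c=\ell=0$.

Let $\mathbb B$ be the ball defining $N$. The residue map $H^{d+1}(\mathbb B\setminus N)\to H^d(U)$ is injective, because $H^{d+1}(\mathbb B\setminus\{0\})=0$. So suppose that $(c+\ell)\,dz/f$ is exact on $\mathbb B\setminus N$. Let $\gamma$ be a $(d+1)$-cycle in $\C^{d+1}\setminus\{f_0=0\}$. For small $s>0$, the cycle $s\gamma$ lies in $\mathbb B\setminus N$, and
$$
0=\int_{s\gamma}\frac{(c+\ell)\,dz}{f}=\int_\gamma\frac{(cs^{-1}+\ell)\,dz}{f_0+sg}.
$$
The constant term in $s$ shows that all periods of $(\ell f_0-cg)\,dz/f_0^2$ vanish. Integrating along the $\C^*$-orbits, we see that the corresponding form on $\PP^d\setminus X$ is exact. By Griffiths' theorem \cite{griffiths}, such a form is cohomologous to one of lower pole order only if its numerator lies in $J$. Thus $cg\in J$, so $c=0$. The same theorem, applied to $\ell\,dz/f_0$, gives $\ell=0$.

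This proves the claim, and so $F\ne F_\mix$. By duality, $F^1H^{d-1}(U)$ has codimension at least $d+2$. By Theorem~\ref{mixed}(1), $\dim F^{d-1}H^{d-1}(U)\le d+1$. Hence $F^1+\overline{F^{d-1}}\ne H^{d-1}(U)$. For odd $d$, it follows that $\pHS_0(\Dsg(Y))=H^{d-1}(U)(\frac{d-1}2)$ is not pure of weight $0$.
\end{ex}

The last example turns Bloch's counterexample to the Hodge conjecture for singular varieties \cite[Appendix A]{jannsen} into an isolated singularity. Bhatt \cite[\S5]{bhatt} observed that Bloch's example persists for the derived Hodge filtration, and the computation of $H^3(Z,\Omega^1_Z)$ below is in the same spirit.

\begin{ex}[Failure of the weak nc Hodge condition]\label{ex:bloch}
Let $S\subseteq\PP^3$ be a smooth quartic with hyperplane class $h$. By Mumford's theorem \cite{mumford}, $CH_0(S)_\Q\ne\Q$. So there is a point $y\in S$ with $4[y]\ne h^2$ in this group. Let $P$ be the blowup of $\PP^3$ at $y$. Let $S'$ be the strict transform of $S$, cut out by a section $\sigma$ of $\cL=\OO_P(S')$.

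Let $\cA$ be a high power of an ample line bundle on $P$. Choose sections $\tau_1,\tau_2,\tau_3$ of $\cL^2\otimes\cA$ with no common zero on $S'$. In the total space of $(\cA^{-1})^{\oplus3}\oplus\cL$, with tautological sections $t_1,t_2,t_3,w$, consider the sixfold
$$
M=\{w(w-\sigma)=t_1\tau_1+t_2\tau_2+t_3\tau_3\}.
$$
A singular point of $M$ would have all $\tau_i=0$ and $2w=\sigma$, hence $\sigma=0$. So $M$ is smooth. The locus $Z=\{t=0\}$ consists of two copies $P_1,P_2$ of $P$, crossing along $S'$.

The variety $M$ is finite over the total space of $(\cA^{-1})^{\oplus3}$, whose zero section can be contracted. Therefore the projective map $M\to Y\coloneqq\Spec H^0(M,\OO_M)$ contracts $Z$ to a point $x$ and is an isomorphism elsewhere. Thus $(Y,x)$ is isolated. Let $N'\subseteq M^\an$ be the preimage of $N$. Since $Z$ has codimension $3$ and $H^3(S')=0$, we have
$$
H^4(U)=H^4(N')=H^4(Z)=\ker\bigl(H^4(P_1)\oplus H^4(P_2)\to H^4(S')\bigr).
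$$
This mixed Hodge structure has type $(2,2)$. So $F^3H^4(U)=0$, by Theorem~\ref{mixed}(1).

We claim that $F^2H^4(U)=H^4(U)$. It suffices to show that $H^4(N',\Omega^{<2})=0$, and hence that $H^4(M,\OO_M)=H^3(M,\Omega^1_M)=0$. The projection $q\colon M\to P$ is affine. So on coherent sheaves $H^4(M,-)$ vanishes and $H^3(M,-)$ is right exact. We have
$$
q_*\OO_M=\on{Sym}(\cA^{\oplus3})\otimes(\OO_P\oplus\cL^{-1}),
$$
and $\Omega^1_M$ is a quotient of an extension of pullbacks of $\Omega_P^1$, $\cA$, and $\cL^{-1}$. By Serre vanishing, $H^3$ vanishes on $q^*\cA$ and on $q^*\cA\otimes\Omega_M^1$. The ideal $I$ of $Z$ is a quotient of $q^*\cA^{\oplus3}$, so $H^3$ also vanishes on $I/I^2$ and on $I\otimes\Omega_M^1$. It follows that $H^3(M,\Omega^1_M)=H^3(Z,\Omega^1_Z)$. The map $\Omega^1_Z\to\Omega^1_{P_1}\oplus\Omega^1_{P_2}$ has kernel supported on $S'$ and cokernel $\Omega^1_{S'}$. Since $H^2(S',\Omega^1_{S'})=H^3(P,\Omega^1_P)=0$, we get $H^3(Z,\Omega^1_Z)=0$. This proves the claim.

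Let $l\subseteq P$ be a general line, and let $l'$ be a line in the exceptional plane. The cycle $l-4l'$ restricts to a zero-cycle of degree $0$ on $S'$. This zero-cycle is nonzero in $CH_0(S')_\Q$, since it pushes forward to $h^2-4[y]$. By the claim, $c=(l-4l',0)\in H^4(U;\Q)$ is a Hodge class of $\Dsg(Y)$.

Suppose the weak nc Hodge condition held. As $F^3H^4(U)=0$, the class $c$ would be the degree $4$ component of an algebraic class. Apply Theorem~\ref{precise}(3), extend the sheaves to the smooth variety $M\times_YY'$, where $Y'$ is the \'etale neighborhood, and restrict them to $Z$. This gives $\zeta\in K_0(Z)_\Q$ with $\ch_2(\zeta)=c$. Since $CH^2(P)_\Q=H^4(P;\Q)$, the Chow-valued classes $\ch_2(\zeta|_{P_1})$ and $\ch_2(\zeta|_{P_2})$ are $l-4l'$ and $0$. They must have the same restriction to $S'$, which is a contradiction.
\end{ex}

\end{document}
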